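# A short proof of the fixed point formula for the Witten–Reshetikhin–Turaev invariants of links in finite order mapping tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen, Himpel, Jørgensen, Martens and McLellan expressed the $SU(N)$ Witten–Reshetikhin–Turaev invariant of the natural link in a finite order mapping torus as a finite sum of polynomials in the level, multiplied by Chern–Simons phases. Most of their proof is spent constructing an equivariant Chern–Simons line bundle on a moduli space of parabolic bundles and comparing it with the parabolic determinant bundle. We give a proof that needs no such bundle. The phase at a fixed point is computed directly, by filtering one vector bundle by line bundles and applying Stokes' theorem. The proof also removes their assumption that the labels are regular.

## 1. Introduction

### 1.1 Setting

Let $C$ be a closed connected oriented surface of genus $g\ge2$. Let $f$ be an orientation-preserving diffeomorphism of finite order $m$ which preserves a finite set $P\subset C$ and a choice of tangent directions at its points. Fix an $f$-invariant complex structure.

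A power of $f$ fixing a point and a direction is the identity, so all orbits in $P$ have length $m$. We can therefore choose disjoint closed coordinate discs $z=re^{i\theta}$, $r\le1$, around the points of $P$, such that $f$ preserves the coordinates and $\theta=0$ is the marked direction. Put
$$X=(C\times\mathbb R)\big/\big((x,t+1)\sim(f(x),t)\big),$$
with the product orientation. The image of $P\times\mathbb R$ is a framed link $L$. Each component $K$ of $L$ has a tube with coordinates $(r,\theta,\tau)$, where $\tau=2\pi t/m$.

For $p\in P$ fix a rational matrix
$$\alpha_p=\operatorname{diag}(a_1,\dots,a_N),\qquad a_1\ge\dots\ge a_N\ge a_1-1,\qquad \textstyle\sum_j a_j=0,$$
with $\alpha_{f(p)}=\alpha_p$. We also write $\alpha_K$ for its value along $K$. Consider the levels $k\ge1$ for which every $\lambda_p=k\alpha_p$ is a weight of $SU(N)$, and let $Z_k$ be the level $k$ invariant of $(X,L)$ with labels $\lambda_p$. Call $k$ *admissible* if moreover $\sum_p\lambda_p$ lies in the root lattice. The admissible levels are the multiples of the least one, $k_0$.

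A flat $SU(N)$-connection on $C\setminus P$ or $X\setminus L$ has *type $\alpha$* if its holonomy around each $p$ is conjugate to that of $d+i\alpha_p\,d\theta$. Let $M$ be the moduli space of such connections on $C\setminus P$. It is a projective variety with a Kähler class $[\Omega]$ (see §2.3), and $f$ acts on it.

Let $A$ be flat of type $\alpha$ on $X\setminus L$. The meridian and longitude of $K$ have commuting holonomies. Hence the punctured tube has a frame $u_1,\dots,u_N$ in which
$$A=i\alpha_K\,d\theta+i\beta_K\,d\tau, \tag{1}$$
with $\beta_K$ real, diagonal and traceless. These frames extend over $X\setminus L$, because $SU(N)$ is 2-connected. In such a frame put
$$\operatorname{CS}(A)=\frac1{8\pi^2}\int\operatorname{tr}\Big(A\wedge dA+\tfrac23A\wedge A\wedge A\Big),\qquad q(A)=\operatorname{CS}(A)+\frac12\sum_K\operatorname{tr}(\alpha_K\beta_K). \tag{2}$$
The integrand vanishes on the tubes. The number $q(A)$ is the Chern–Simons value of $A$ on the framed link complement. The boundary term is discussed in §7.

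### 1.2 The theorem

Let $M^\gamma$ run over the connected components of the fixed locus of $f$ in $M$. Let $\operatorname{Det}(f)^{-\zeta/2}$ be the framing factor recalled in §2.1.

**Theorem 1.**

**(a)** *Every point of $M^\gamma$ is the restriction of a flat connection $A$ of type $\alpha$ on $X\setminus L$. The class $q_\gamma$ of $q(A)$ modulo $\frac1{k_0}\mathbb Z$ is the same for all $A$ restricting to $M^\gamma$ and all frames (1).*

**(b)** *There are canonical polynomials $R_\gamma$, of degree at most $\dim M^\gamma$, such that for every admissible $k$*
$$Z_k=\operatorname{Det}(f)^{-\zeta/2}\sum_\gamma e^{2\pi ikq_\gamma}R_\gamma(k).$$
*This identity uniquely determines the total polynomial multiplying each phase. At the non-admissible levels $Z_k=0$.*

**(c)** *If $M^\gamma$ lies in the smooth locus of $M$, then $R_\gamma$ has degree exactly $\dim M^\gamma$, and*
$$R_\gamma(k)=\int_{M^\gamma}e^{k[\Omega]}\,\operatorname{ch}(\lambda_{-1}^\gamma M)^{-1}\operatorname{Td}(M^\gamma).$$

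Here $\operatorname{ch}(\lambda^\gamma_{-1}M)=\prod_j(1-\omega_je^{y_j})$, where the $y_j$ are the Chern roots of the conormal bundle of $M^\gamma$ and the $\omega_j$ are the corresponding eigenvalues of $f$. Writing $R_\gamma(k)=k^{d_\gamma}P_\gamma(1/k)$ gives the main theorem (Theorem 1.4) of [AHJMM].

### 1.3 Previous work and what is new

Andersen [A] proved the theorem for $L=\emptyset$, by applying the Lefschetz–Riemann–Roch theorem to $M$. The case of links is due to Andersen, Himpel, Jørgensen, Martens and McLellan [AHJMM], whose proof assumes that all $\alpha_p$ are regular. I know of no other proof. The works [C], [AP], [I] treat other mapping classes asymptotically, on smooth moduli spaces.

We keep Andersen's strategy. Its difficult point is to show that $f$ acts on the determinant line over a fixed point by the Chern–Simons phase. In [AHJMM] this takes five steps:

1. constructing a Chern–Simons line bundle with weighted Sobolev spaces;
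2. lifting $f$ to it;
3. proving that $M$ is simply connected;
4. identifying this bundle with the determinant bundle by comparing curvatures;
5. proving that the identification is equivariant.

**The new contribution** is to replace all five steps by the elementary computation in §§3–4. It concerns one bundle at a time. It applies unchanged to reducible connections and to all labels in the closed alcove.

We quote the same general theorems as [AHJMM] on conformal blocks, moduli of parabolic bundles and Lefschetz–Riemann–Roch. They are stated in §2, and none involves the Chern–Simons functional. No lemma of [AHJMM] is used.

Several ideas are borrowed. Proposition 3 is what one expects from the analytic comparison of determinant and Chern–Simons lines [BF], [RSW]. Its proof here is modelled on Deligne's treatment of the determinant of cohomology [D] (see also [EFW]), and the pairing in §3 is the Cheeger–Simons product [ChS]. The auxiliary free orbit in §5 comes from [AHJMM, §4.2], and the invariance argument there adapts [BL].

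## 2. Quoted results

Throughout, $f$ acts covariantly, by transport of structure.

### 2.1 Conformal blocks

Let $\mathcal H$ be the integrable vacuum module of affine $\mathfrak{sl}_N$ at level $k$. Let $V=\bigotimes_pV_{\lambda_p}$ be the tensor product of the irreducible $\mathfrak{sl}_N$-modules given by the labels. For a finite nonempty set $Q\subset C\setminus P$ with local coordinates, let
$$B_Q\subset(\mathcal H^{\otimes Q}\otimes V)^*$$
be the subspace annihilated by $\mathfrak{sl}_N\otimes\mathcal O(C\setminus Q)$.

By propagation of vacua [B, Prop. 2.3], $B_Q$ is canonically the space of conformal blocks. In particular, for $x\in Q$, inserting the vacuum vector at the other points of $Q$ gives an isomorphism $B_Q\to B_{\{x\}}$.

Take $Q$ to be a free orbit of $f$, with coordinates preserved by $f$. Then $f$ acts on $B_Q$ by permuting tensor factors. The theorem of Andersen and Ueno ([AU2], with [AU1, Remark 11.4]) identifies the TQFT space of the marked surface, naturally in $f$, with the tensor product of $B_Q$ and a line. The scalar by which $f$ acts on that line is by definition $\operatorname{Det}(f)^{-\zeta/2}$, where $\zeta=k(N^2-1)/(k+N)$. The TQFT trace axiom therefore gives
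$$Z_k=\operatorname{Det}(f)^{-\zeta/2}\operatorname{tr}(f\mid B_Q). \tag{3}$$

### 2.2 Theta functions

Let $\mathfrak M$ be the stack of rank $N$ bundles $E$ on $C$ with trivialised determinant and a flag in each fibre $E_p$, $p\in P$. The flag has one graded piece $\operatorname{gr}_aE_p$ for each eigenvalue $a$ of $\alpha_p$, of dimension the multiplicity of $a$. Smaller subspaces carry larger eigenvalues.

Put $\mathcal D(E)=\det H^0(E)^{-1}\otimes\det H^1(E)$. The line bundle $\mathcal L_k$ on $\mathfrak M$ has fibre
$$\mathcal L_k|_E=\big(\mathcal D(E)\otimes\mathcal D(\mathcal O^N)^{-1}\big)^{k}\otimes\bigotimes_{p\in P}\bigotimes_a(\det\operatorname{gr}_aE_p)^{-k(a-a_N)}. \tag{4}$$
The map $f$ acts on $\mathfrak M$ by $E\mapsto f_*E$, and it acts naturally on (4). The constant factor $\mathcal D(\mathcal O^N)^{-1}$ normalises this action. We have $\mathcal L_{nk}=\mathcal L_k^n$ equivariantly.

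Let $\operatorname{Gr}$ be the affine Grassmannian of $SL_N$, with base lattice $\Lambda_0$. Its line bundle $\mathcal O(1)$ has fibre $\det(\Lambda_0/z^d\Lambda_0)\otimes\det(\Lambda/z^d\Lambda_0)^{-1}$ at $\Lambda$, for $d\gg0$. Let $\operatorname{Fl}_p$ be the flag variety of type $\alpha_p$. Then
$$Y_Q=\operatorname{Gr}^Q\times\prod_p\operatorname{Fl}_p$$
parametrises objects of $\mathfrak M$ trivialised over $C\setminus Q$. Write $\psi_Q:Y_Q\to\mathfrak M$ for the forgetful map. Comparing $E$ and $\mathcal O^N$ with their common subsheaf $\mathcal O(-dQ)^N$ shows that $\psi_Q^*\mathcal L_k$ is the exterior product of the bundles $\mathcal O(k)$ and $\mathcal O(\lambda_p)$. We quote two theorems.

- **Borel–Weil** ([K], [Ma] for $\operatorname{Gr}$). We have $H^0(Y_Q,\mathcal O)=\mathbb C$ and $H^0(Y_Q,\psi_Q^*\mathcal L_k)=(\mathcal H^{\otimes Q}\otimes V)^*$, compatibly with the Lie algebra actions on the factors. Restriction to the base point of a factor $\operatorname{Gr}$ is insertion of the vacuum vector.
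- **Pauly, Laszlo–Sorger** ([P], [LS, Thm 1.2]). For a single point $x$, the map $\psi_{\{x\}}^*$ is an isomorphism from $H^0(\mathfrak M,\mathcal L_k)$ onto $B_{\{x\}}$.

### 2.3 The moduli space

Parabolic weights are usually taken in $[0,1)$. To pass to that convention, let $E'\subset E$ be the sheaf of sections whose value at each $p$ lies in the step of the flag with weights $\ge0$. It is a parabolic bundle of fixed determinant, whose weights are the fractional parts of the $a_j$.

The map $E\mapsto E'$ is an isomorphism of stacks if $a_1-a_N<1$ at every $p$. Where $a_1-a_N=1$, two graded pieces merge, so in general it is a fibration in products of Grassmannians. In all cases $\mathcal L_k$ is the pullback of the usual theta bundle, because $\mathcal D(E')=\mathcal D(E)\otimes\det H^0(E/E')$. Let $\mathfrak M^{ss}$ be the locus where $E'$ is semistable. We use three standard facts.

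**(i) Mehta–Seshadri** [MS]. Sending a flat connection to its sheaf of bounded holomorphic sections identifies $M$ with the projective GIT moduli space of the semistable bundles $E'$. This gives an $f$-equivariant map $\pi:\mathfrak M^{ss}\to M$ with $\pi_*\mathcal O=\mathcal O$.

Concretely, suppose the connection is $d+i\alpha_p\,d\theta$ in a frame $(u_j)$ near each $p$. Extend its holomorphic bundle across $p$ by the holomorphic frame
$$e_j=r^{a_j}u_j, \tag{5}$$
with the standard flag in this frame. The result $E$ lies in $\mathfrak M^{ss}$, and $\pi(E)$ is the given point of $M$.

**(ii) Descent** [P]. The theta bundle descends to an ample line bundle on $M$ when the centre of $SL_N$ acts trivially on it. By (4), this happens exactly when $k$ is admissible. Thus $\mathcal L_{k_0}=\pi^*\Theta$ on $\mathfrak M^{ss}$, and $\Theta=\pi_*\mathcal L_{k_0}$ inherits the action of $f$.

As in [AHJMM], $[\Omega]$ denotes $c_1(\Theta)/k_0$. On the stable locus it is the class of the natural Kähler form [BR, Thm 5.3]. We use this last fact only to name the class.

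**(iii) Cohomology** ([P, §5], [T, Thm 9.6]). For $n\ge1$, restriction to $\mathfrak M^{ss}$ gives $H^0(\mathfrak M,\mathcal L_{nk_0})=H^0(M,\Theta^n)$, and $H^i(M,\Theta^n)=0$ for $i>0$.

If $a_1-a_N=1$ at some point, we need (ii) and (iii) for an arbitrary fixed determinant. For descent and vanishing in that generality see [SZ, §3]. The equality of sections is Hartogs' theorem, since the unstable locus has codimension greater than $(N-1)(g-1)$ [S, §5].

### 2.4 Lefschetz–Riemann–Roch

Let $f$ be a finite order automorphism of a projective variety $M$, with fixed components $M^\gamma$. By [BFQ] and [BFM] there are canonical classes $\xi_\gamma\in H_*(M^\gamma;\mathbb C)$ with the following property. If $\mathcal N$ is an equivariant line bundle, and $f$ acts on $\mathcal N|_{M^\gamma}$ by the scalar $\mu_\gamma$, then
$$\sum_i(-1)^i\operatorname{tr}\big(f\mid H^i(M,\mathcal N)\big)=\sum_\gamma\mu_\gamma\int_{\xi_\gamma}e^{c_1(\mathcal N)}. \tag{6}$$
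If $M^\gamma$ lies in the smooth locus, then $\xi_\gamma=\operatorname{ch}(\lambda_{-1}^\gamma M)^{-1}\operatorname{Td}(M^\gamma)\cap[M^\gamma]$.

## 3. Determinants and Chern–Simons invariants

There are no marked points in this section. An *$f$-bundle* is a Hermitian holomorphic vector bundle $E$ on $C$ with a holomorphic isometry $\varphi:E\to E$ covering $f$. We do not assume that $\varphi$ has finite order. Its *suspension* is the bundle
$$\widehat E=(E\times\mathbb R)\big/\big((v,t+1)\sim(\varphi v,t)\big)$$
on $X$, with the connection induced by the Chern connection of $E$.

The map $\varphi$ acts on sections by $s\mapsto\varphi\circ s\circ f^{-1}$, and hence on cohomology. Put
$$\Delta(E)=\frac{\det(\varphi\mid H^1(E))}{\det(\varphi\mid H^0(E))},\qquad \delta(E)=\frac{\Delta(E)}{\Delta(\mathcal O)^{\operatorname{rk}E}}.$$
These numbers do not depend on the metric. They are multiplicative in equivariant short exact sequences.

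Every nonzero $f$-bundle has an *eigensection*, that is, a meromorphic section $s\ne0$ with $\varphi s=e^{2\pi ib}s$ for some real $b$. Indeed, take an eigenvector in $H^0(E(D))$ for an invariant divisor $D$ of large degree. The eigenvalue has modulus one because $\varphi^m$ is a fibrewise isometry.

Any finite collection of Hermitian line bundles with connection on $X$ extends over a compact oriented 4-manifold $W$ with $\partial W=X$. This is because $\Omega_3^{SO}(BU(1)^n)=H_3(BU(1)^n)=0$. For an $f$-line bundle $\ell$, let $c(\ell)=\frac i{2\pi}F$ be the Chern form of such an extension of $\widehat\ell$. Define
$$\langle\ell,\ell'\rangle=\exp\Big(2\pi i\int_Wc(\ell)\wedge c(\ell')\Big).$$
Gluing two extensions gives a closed 4-manifold, on which the integral is an integer. So the pairing is well defined. It is multiplicative in each variable.

**Lemma 2.** *For all $f$-line bundles, $\ \delta(\ell)\,\delta(\ell')=\delta(\ell\ell')\,\langle\ell,\ell'\rangle$.*

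*Proof.* Call $\ell'$ *simple* if it has a holomorphic eigensection $s$ whose zero divisor $D$ is reduced (possibly empty). Suppose first that $\ell'$ is simple, with $\varphi s=e^{2\pi ib}s$. The image $\widehat D$ of $D\times\mathbb R$ in $X$ is a union of circles. Let $h$ be the product of the holonomies of $\widehat\ell$ along them. We show that
$$\frac{\delta(\ell)\delta(\ell')}{\delta(\ell\ell')}=e^{2\pi ib\deg\ell}\,h=\langle\ell,\ell'\rangle. \tag{7}$$

Multiplication by $s$ gives an exact sequence $0\to\ell\to\ell\ell'\to\ell\ell'|_D\to0$. The action on $\ell\ell'$ restricts to $e^{2\pi ib}\varphi$ on $\ell$. Hence
$$\Delta(\ell)/\Delta(\ell\ell')=e^{2\pi ib\chi(\ell)}\det(\varphi\mid\ell\ell'|_D).$$
Divide this by the same identity for $\ell=\mathcal O$. By Riemann–Roch, $\chi(\ell)-\chi(\mathcal O)=\deg\ell$. An orbit of length $d$ through $x\in D$ contributes the scalar $\varphi^d|_{\ell_x}$ to the ratio of the two determinants. This scalar is the holonomy of $\widehat\ell$ along the corresponding circle. The first equality in (7) follows.

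For the second, note that $e^{-2\pi ibt}s(x)$ descends to a section of $\widehat{\ell'}$ vanishing transversally along $\widehat D$. Extend it to a section $\sigma$ over $W$ transverse to zero. Its zero set is an oriented surface $S$ with $\partial S=\widehat D$. On $W\setminus S$ define a real 1-form $\eta$ by
$$\nabla(\sigma/|\sigma|)=-2\pi i\,\eta\otimes\sigma/|\sigma|.$$
Then $d\eta=c(\ell')$, and the integral of $\eta$ over a small normal circle to $S$ tends to $-1$. Stokes' theorem, applied outside a shrinking tube around $S$, gives
$$\int_Wc(\ell)\wedge c(\ell')=\int_Xc(\ell)\wedge\eta+\int_Sc(\ell).$$
On $X$, the forms $c(\ell)$ and $\eta-b\,dt$ are locally pulled back from $C$, so their product vanishes. The first term on the right is therefore $b\deg\ell$. Also $\exp(2\pi i\int_Sc(\ell))$ is the holonomy along $\partial S$, which is $h$. This proves (7).

In general, let $\varepsilon(\ell,\ell')$ be the quotient of the two sides of the lemma. Since the pairing is multiplicative in each variable,
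$$\varepsilon(\ell,\ell'\ell'')\,\varepsilon(\ell',\ell'')=\varepsilon(\ell,\ell')\,\varepsilon(\ell\ell',\ell'').$$
By (7), $\varepsilon(\ell,\ell')$ is thus unchanged when $\ell'$ is multiplied or divided by a simple bundle $\ell''$.

For each orbit $O\subset C$, the bundle $\mathcal O(O)$ with an invariant metric is simple. The divisor of an eigensection of $\ell'$ is an integer combination of orbits. So we may assume that this divisor is zero. Then $\ell'$ is simple, and $\varepsilon(\ell,\ell')=1$. ∎

**Proposition 3.** *If $E$ is an $f$-bundle whose determinant is the trivial $f$-bundle, then*
$$\delta(E)=\exp\big(2\pi i\operatorname{CS}(\widehat E)\big).$$

*Proof.* An eigensection spans an invariant holomorphic line subbundle. Repeating this in the quotient gives an invariant filtration of $E$ whose graded pieces are $f$-line bundles $\ell_1,\dots,\ell_N$ with trivial product. By Lemma 2 and induction,
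$$\delta(E)=\prod_j\delta(\ell_j)=\prod_{i<j}\langle\ell_i,\ell_j\rangle. \tag{8}$$

Orthogonal splitting identifies $E$ with $\bigoplus\ell_j$ as a smooth Hermitian bundle, compatibly with $\varphi$. The Chern connections $\nabla_0$ of $E$ and $\nabla_1$ of $\bigoplus\ell_j$ are then two $\varphi$-invariant $SU(N)$-connections on one bundle. Along the segment $\nabla_v$ joining them, the derivative of the Chern–Simons invariant of the suspension is
$$\frac1{4\pi^2}\int_X\operatorname{tr}\big((\nabla_1-\nabla_0)\wedge F_{\nabla_v}\big).$$
The integrand is a 3-form locally pulled back from $C$, so it is zero. Hence $\operatorname{CS}(\widehat E)=\operatorname{CS}(\bigoplus\widehat\ell_j)$.

Extend $\widehat\ell_1,\dots,\widehat\ell_{N-1}$ over some $W$, and extend $\widehat\ell_N$ as the inverse of their product. Then $\sum_jc(\ell_j)=0$, and modulo $\mathbb Z$
$$\operatorname{CS}\Big(\bigoplus\widehat\ell_j\Big)=\frac1{8\pi^2}\int_W\operatorname{tr}(F\wedge F)=-\frac12\sum_j\int_Wc(\ell_j)^2=\sum_{i<j}\int_Wc(\ell_i)\wedge c(\ell_j).$$
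Comparison with (8) finishes the proof. ∎

## 4. Adding the link

**Proposition 4.** *Let $A$ be flat of type $\alpha$ on $X\setminus L$, with a frame as in (1). Its restriction to $t=0$ is a fixed point of $f$ in $M$, and $f$ acts on the fibre of $\Theta$ there by $e^{2\pi ik_0q(A)}$.*

*Proof.* Let $E\in\mathfrak M^{ss}$ be obtained from the restriction by (5). Parallel transport from $t=0$ to $t=1$ gives an automorphism $\varphi$ of the flat $SU(N)$-bundle on $C\setminus P$ covering $f$, and $A$ is its suspension.

Write $\beta_K=\operatorname{diag}(b_j)$. On the discs belonging to $K$, the map $\varphi$ sends $e_j$ to $e^{-2\pi ib_j/m}e_j$. So $\varphi$ extends holomorphically to $E$, preserving the flags and the trivialisation of the determinant. Thus $\pi(E)$ is fixed, and the scalar we want is the action of $\varphi$ on the line (4) with $k=k_0$.

On the first factor of (4), $\varphi$ acts by $\delta(E)^k$. On the flag factors at the $m$ points belonging to $K$, it acts by
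$$\exp\Big(2\pi ik\sum_jb_j(a_j-a_N)\Big)=\exp\big(2\pi ik\operatorname{tr}(\alpha_K\beta_K)\big). \tag{9}$$

To compute $\delta(E)$ we smooth the metric. The flat metric makes the $e_j$ orthogonal, with $|e_j|=r^{a_j}$. Replace these lengths by $\rho(r)^{a_j}$, where $\rho$ is smooth, positive, constant near $r=0$ and equal to $r$ near $r=1$. This makes $E$ an $f$-bundle with trivial determinant.

In the new unit frame $e_j/\rho^{a_j}$ the Chern connection is $d+i\kappa(r)\alpha_K\,d\theta$. Here $\kappa=r\rho'/\rho$ equals $0$ near $r=0$ and $1$ near $r=1$. So the connection of $\widehat E$ equals $A$ outside the tubes, and inside them it is
$$A'=i\kappa(r)\alpha_K\,d\theta+i\beta_K\,d\tau.$$
The Chern–Simons form of $A'$ is $-\operatorname{tr}(\alpha_K\beta_K)\,\kappa'(r)\,dr\wedge d\theta\wedge d\tau$. Integrating gives
$$\operatorname{CS}(\widehat E)=\operatorname{CS}(A)-\frac12\sum_K\operatorname{tr}(\alpha_K\beta_K)\pmod{\mathbb Z}. \tag{10}$$
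By Proposition 3, (9) and (10), the action of $\varphi$ on (4) is
$$\exp 2\pi ik\Big(\operatorname{CS}(\widehat E)+\sum_K\operatorname{tr}(\alpha_K\beta_K)\Big)=e^{2\pi ikq(A)}.\qquad∎$$

## 5. The action on conformal blocks

**Lemma 5.** *For a free orbit $Q$ as in §2.1, the map $\psi_Q^*$ is an $f$-equivariant isomorphism $H^0(\mathfrak M,\mathcal L_k)\to B_Q$.*

*Proof.* Since $Y_Q$ has only constant functions, two lifts of an automorphism of $Y_Q$ to $\psi_Q^*\mathcal L_k$ differ by a scalar. We use this twice.

*The image lies in $B_Q$.* Let $E_{ij}$, $i\neq j$, be a matrix unit and let $w\in\mathcal O(C\setminus Q)$. The additive group $\{1+vwE_{ij}:v\in\mathbb C\}$ acts on $Y_Q$ by changing the trivialisation. This action has two lifts to $\psi_Q^*\mathcal L_k$. The first comes from the invariance of $\psi_Q$, and fixes all pulled-back sections. The second integrates the action of $E_{ij}\otimes w$ on $\mathcal H^{\otimes Q}\otimes V$. They agree, because the additive group has no nontrivial algebraic characters. The elements $E_{ij}\otimes w$ generate the Lie algebra $\mathfrak{sl}_N\otimes\mathcal O(C\setminus Q)$, so pulled-back sections lie in $B_Q$.

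*The map is bijective.* Its composite with the isomorphism $B_Q\to B_{\{x\}}$ of §2.1 is the isomorphism $\psi_{\{x\}}^*$ of §2.2.

*The map is equivariant.* The map $f$ acts on $Y_Q$ by permuting factors, and $\psi_Q$ is equivariant. Again there are two lifts: the one pulled back from $\mathcal L_k$, and the permutation of factors, which induces the action on $B_Q$. Consider the fixed point given by the trivial bundle with the standard flags. Both lifts are the identity on the fibre there, the first because of the normalisation in (4). So they agree. ∎

## 6. Proof of Theorem 1

(a) A flat bundle whose class in $M$ is fixed has a flat $SU(N)$-automorphism covering $f$. Its suspension is a flat connection of type $\alpha$ on $X\setminus L$ with the given restriction.

The action of $f$ on $\Theta|_{M^\gamma}$ is by a root of unity $\mu_\gamma$, which is constant because $M^\gamma$ is connected. Proposition 4 gives $e^{2\pi ik_0q(A)}=\mu_\gamma$ for every $A$ restricting to $M^\gamma$ and every frame.

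(b) Let $k=nk_0$. By Lemma 5, §2.3(iii) and (6),
$$\operatorname{tr}(f\mid B_Q)=\sum_i(-1)^i\operatorname{tr}\big(f\mid H^i(M,\Theta^n)\big)=\sum_\gamma\mu_\gamma^nR_\gamma(k),\qquad R_\gamma(k):=\int_{\xi_\gamma}e^{k[\Omega]}.$$
Each $R_\gamma$ is a polynomial of degree at most $\dim M^\gamma$. By (a), $\mu_\gamma^n=e^{2\pi ikq_\gamma}$. Now (3) gives the formula.

Uniqueness holds because the functions $n\mapsto\mu^nn^j$, for distinct pairs $(\mu,j)$ with $\mu\neq0$, are linearly independent. If $k$ is not admissible, the centre of $SL_N$ acts nontrivially on every fibre of $\mathcal L_k$. Then $\mathcal L_k$ has no nonzero sections, so $B_Q=0$ and $Z_k=0$.

(c) Insert the formula for $\xi_\gamma$ from §2.4. With $d=\dim M^\gamma$, the coefficient of $k^d$ is $\prod_j(1-\omega_j)^{-1}\int_{M^\gamma}[\Omega]^d/d!$. It is nonzero because $\Theta$ is ample. ∎

## 7. Comparison with the statement in [AHJMM]

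The polynomials $R_\gamma$ are those constructed in [AHJMM, §5.2]. Theorem 1 makes three points of their statement explicit.

**Levels.** Admissibility is also assumed there, in Theorems 3.6 and 4.4. As shown above, the invariant vanishes at the other levels.

**The Chern–Simons value.** In [AHJMM, §3.3 and Appendix A.2] the phase is evaluated in gauges with $\beta_K=0$, where $q(A)=\operatorname{CS}(A)$. For general frames (1) the boundary term in (2) is necessary.

To see this, change the frame near $K$ by $e^{i\nu\tau}$, with $\nu$ integral, diagonal and traceless. This replaces $\beta_K$ by $\beta_K+\nu$ and leaves the left side of (10) unchanged. So $e^{2\pi ik\operatorname{CS}(A)}$ is multiplied by $(-1)^{k\operatorname{tr}(\alpha_K\nu)}$, whereas $e^{2\pi ikq(A)}$ is unchanged.

**Uniqueness.** Each $R_\gamma$ is canonically defined. If two components have the same phase, the expansion itself can determine only the sum of their polynomials, which is what (b) asserts.
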